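\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill$\Box$\medskip}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\X{{\bf X}}
\def\Y{{\bf Y}}
\def\Z{{\bf Z}}
\def\W{{\bf W}}
\def\F{{\bf F}}
\def\f{\mathcal{F}}
\def\T{\mathcal{T}}

\title{Subaging for random forests that are pruned and regrafted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertoin proved a finite-dimensional limit theorem, in the regime $tn+s\sqrt n$, for the component sizes of a random tree whose edges are removed and restored. We extend it to Skorokhod convergence in $\ell^p$ for the optimal range $p>1/2$, jointly over several observation windows. We also answer his question about the chain in which detached subtrees are regrafted at random. This chain subages at the same scale, with a different limit. Its windows become independent, given their ages, as soon as they are much more than $\sqrt n$ steps apart.
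\end{abstract}

\section{Introduction}

A system subages when it looks stationary over periods much shorter than its age, although the apparent equilibrium keeps changing as it gets older. Bertoin \cite{Be} found this behaviour in a Markov chain on forests whose edges are removed and put back at random. He asked whether it also occurs in a more natural chain, where a detached subtree is grafted at a new place. In this note we strengthen his limit theorem and show that the answer is yes.

\subsection{Two dynamics for random forests}

All forests are rooted, and have vertex set $[n]=\{1,\ldots,n\}$ unless stated otherwise. An edge $(u,v)$ joins a child $u$ to its parent $v$, and deleting it makes $u$ a root. The degree $d_v$ is the number of children of $v$.

Start from a tree $T_n$ and toss a fair coin at each step. On heads, delete a uniformly chosen edge of the current forest. On tails, apply one of the following two rules.
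\begin{itemize}
\item \emph{Restoring chain.} Put back a uniformly chosen missing edge of $T_n$.
\item \emph{Regrafting chain.} Choose a uniform vertex $v$, then a uniform root $u$ among the roots of the trees that do not contain $v$, and create the edge $(u,v)$.
\end{itemize}
An impossible move is skipped. Let $N_k$ be the number of trees after $k$ steps, and $\X_k$ the decreasing sequence of their sizes divided by $n$. We leave $n$ out of this notation and put $\X_k=\X_0$ for $k<0$. In both chains $N$ is a simple random walk between two barriers, so $N_{\lfloor n\cdot\rfloor}/\sqrt n$ converges weakly to a reflected Brownian motion $R$.

\subsection{The time scales of the two chains}

Theorem 1 of \cite{Be} concerns the restoring chain started from a uniform tree. It states that for fixed $t>0$ the finite-dimensional distributions of $(\X_{\lfloor tn+s\sqrt n\rfloor})_{s\in\R}$ converge to those of a stationary process, built from the continuum random tree (CRT) and from $R_t$. The regrafting chain is the subject of the open question in Section 3 of that paper. We know of no later work on either point.

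We obtain the limit of the entire path, in $\ell^p$ for every $p>1/2$, jointly for any finite family of windows and for both chains. The restoring chain remembers its initial CRT for ever. The regrafting chain forgets its macroscopic shape after a large multiple of $\sqrt n$ steps, when almost none of its edges have moved. We can start it from a uniform tree with prescribed degrees of limiting variance $\sigma^2$. A second, deterministic, aging parameter then appears next to $R_t$, namely
\begin{equation}\label{sig}
\sigma_t=\sqrt{1+(\sigma^2-1)\e^{-t}}\,.
\end{equation}

Related tree-valued processes were constructed with Dirichlet forms by Evans and Winter \cite{EW} and by Evans and Lidman \cite{EL}. Rossignol \cite{Ro} proved a functional limit theorem for fragmentation and coalescence of critical random graphs. Like \cite{Be}, we follow Aldous and Pitman \cite{AP} in working with finitely many sampled vertices, and we rely on Pitman's counting of forests \cite{Pi}. The new difficulty is that whether a graft is allowed depends on earlier grafts. We show that only finitely many of them matter to a given sample, in the spirit of graphical constructions of particle systems. The loss of memory is proved with the local-to-global method for random walks on simplicial complexes \cite{KO,AL,GM}.

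Section 2 contains the statement and its proof. Section 3 makes two comments and describes what remains open.

\section{Main result}

\subsection{The limits and the statement}

Let $\T$ be the Brownian CRT, with mass measure $\mu$, length measure $\lambda$ and a root $\rho$ drawn from $\mu$. We use the following facts.
\begin{itemize}
\item[(A)] (Aldous \cite{Al}, Lemma 21 and (49).) The subtree spanned by $m\ge2$ independent $\mu$-leaves is binary. On each shape its $2m-3$ edge lengths have density $y\e^{-y^2/2}$, where $y$ is their sum. It is the weak limit of the subtree spanned by $m$ uniform vertices in a uniform tree on $[n]$ with edges of length $n^{-1/2}$.
\item[(B)] (Aldous and Pitman \cite{AP}, Theorems 3 and 4.) Cut $\T$ at the points of a Poisson process of intensity $r\lambda$. The ranked masses $\F_r$ of the components sum to $1$, and have the law of the ranked jumps on $[0,r]$ of the first passage process of Brownian motion, conditioned to have sum $1$. They are the weak limit in $\ell^1$ of the ranked masses of a uniform forest on $[n]$ with $N\sim r\sqrt n$ trees.
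\end{itemize}

Fix $r>0$. The process $(\Y_{r,s})_{s\in\R}$ of \cite{Be} is defined as follows. Marks fall on $\T$ with intensity $\frac12\d s\otimes\lambda$ and last for independent exponential times of mean $2r$. Then $\Y_{r,s}$ lists the masses of the components of $\T$ cut at the marks present at time $s$.

For the second limit, let $\f_r$ be the forest in (B). The ancestral line of a leaf runs towards $\rho$ and ends at the first Poisson point it meets, or at $\rho$. These endpoints are the roots of $\f_r$. Further cuts are made at positive times, with intensity $\frac12\d s\otimes\lambda$, and each turns the point where it falls into a root. The initial roots and these points are called \emph{joints}. Each joint receives an independent Poisson process of \emph{offers} $(s,v)$ with intensity $\frac1{2r}\d s\otimes\mu$, and we call $v$ the target. A joint accepts the first offer made while it is a root whose tree does not contain the target. From then on it stays attached to that target. We write $\Z_{r,s}$ for the ranked masses of the trees at time $s$. In Section 2.3 we show that these rules define a stationary c\`adl\`ag process with marginal law $\F_r$, which we extend to $s\in\R$.

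A random forest is \emph{degree-uniform} if it is uniform given its degrees $(d_v)$. For the regrafting chain we assume that $T_n$ is degree-uniform and that, in probability,
\begin{equation}\tag{H}
\frac1n\sum_v d_v(d_v-1)\to\sigma^2\in[0,\infty),\qquad \frac{\max_v d_v}{\sqrt n}\to0 .
\end{equation}
Examples are the uniform tree, for which $\sigma_t\equiv1$, conditioned critical Galton--Watson trees with finite variance, and the path rooted at one end, for which $\sigma=0$. The last two are labelled at random. For $p<1$ the space $\ell^p$ carries the metric $\sum|x_i-y_i|^p$.

\begin{theorem}\label{T}
Let $p>1/2$, and let $k_{n,1},\ldots,k_{n,q}$ satisfy
$$k_{n,j}/n\to t_j\in(0,\infty),\qquad (k_{n,j+1}-k_{n,j})/\sqrt n\to\infty .$$
Put $\W_{n,j}=(\X_{\lfloor k_{n,j}+s\sqrt n\rfloor})_{s\in\R}$. In each of the two cases below,
$$\big(N_{\lfloor n\cdot\rfloor}/\sqrt n,\W_{n,1},\ldots,\W_{n,q}\big)\ \Longrightarrow\ (R,\W_1,\ldots,\W_q),$$
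locally uniformly in the first coordinate and in the Skorokhod space $D(\R,\ell^p)$ in the others.
\begin{itemize}
\item[(i)] For the restoring chain started from a uniform tree, given $R$, the $\W_j$ are the processes $(\Y_{R_{t_j},s})_{s\in\R}$ built on a single CRT from conditionally independent families of marks.
\item[(ii)] For the regrafting chain started from a degree-uniform tree satisfying {\rm(H)}, given $R$, the $\W_j$ are independent and $\W_j$ has the law of
$$\big(\Z_{R_{t_j}/\sigma_{t_j},\,s/\sigma_{t_j}}\big)_{s\in\R}.$$
Moreover, the conditional law of the left-hand side given $T_n$ converges in probability to the same limit.
\end{itemize}
\end{theorem}

The $t_j$ need not be distinct. The theorem of \cite{Be} is the finite-dimensional part of (i) with $q=1$.

Throughout the proof the coin tosses are treated as deterministic. Indeed, by Skorokhod's representation we may assume that $N_{\lfloor nt\rfloor}/\sqrt n\to R_t$, and that the number of heads in the first $\lfloor nt\rfloor$ tosses is $nt/2+o(n)$, locally uniformly in $t$. We may also assume that all $R_{t_j}$ are positive. It suffices to prove the theorem conditionally on such tosses.

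Given a forest, draw independent \emph{samples} $U_1,U_2,\ldots$, uniformly or from $\mu$ unless another law is specified. The $m$-th \emph{reduced forest} is the union of the ancestral lines of $U_1,\ldots,U_m$, described by its shape and edge lengths. We say that $F_n\to\f_r$ \emph{at scale} $\epsilon_n$ if, when each edge of $F_n$ has length $\epsilon_n$, every reduced forest of $F_n$ converges weakly to that of $\f_r$.

\subsection{Forests with given degrees}

Consider $M$ vertices with degrees $d_v$, so that there are $N=M-\sum d_v$ trees. Give $v$ a set of $d_v$ labelled \emph{slots}, each to be filled by a child. As in \cite{Pi}, fill the slots in any prescribed order. Each must receive the root of a tree that does not contain it, which leaves successively $M-1,M-2,\ldots,N$ choices. There are thus
\begin{equation}\label{count}
(M-1)!/(N-1)!
\end{equation}
assignments, and uniform choices produce a uniform forest with these degrees. Since the order is arbitrary, a degree-uniform forest remains so after the deletion of a given number of uniformly chosen edges. It also remains so after a regrafting step, which creates a slot at a uniform vertex and fills it last.

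If $j$ slots are placed independently with law $(x_v)$, then counting pairs and triples gives
\begin{equation}\label{mom}
\begin{gathered}
\E\sum d_v(d_v-1)=j(j-1)\sum x_v^2,\qquad \E\sum d_v(d_v-1)(d_v-2)\le j^3\sum x_v^3,\\
\Var\sum d_v(d_v-1)=O\Big(j^2\sum x_v^2+j^3\sum x_v^3\Big).
\end{gathered}
\end{equation}
A uniform forest on $[n]$ with $N$ trees is degree-uniform, with $n-N$ slots at independent uniform vertices.

Results close to the next lemma are known \cite{Le,Ma,BR}. We include a proof because we need a general sampling law.

\begin{lemma}\label{static}
Let $F_n$ be a uniform forest with prescribed degrees, $M$ vertices and $N$ trees. Put $b^2=\sum d_v(d_v-1)$, and draw the samples from a law $\nu$. If
$$N/b\to r\in(0,\infty),\qquad b/M\to0,\qquad \max_v d_v/b\to0,\qquad\max_v\nu(v)\to0,$$
then $F_n\to\f_r$ at scale $b/M$.
\end{lemma}

\proof Reveal the lines of $U_1,\ldots,U_m$ in turn, one edge at a time, stopping a line when it ends at a root or joins an earlier line. Call a slot of a met vertex vacant if its child has not been revealed. Suppose that the finished lines contain $c$ roots and $\alpha$ vacant slots, that the current line has $\beta$ vacant slots, and that $w$ vertices are unmet. Put $\kappa=\alpha+N-c$.

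Regard the current line as one vertex. A completion is a forest with $\kappa$ trees on the resulting $w+1$ vertices, together with an assignment of $\alpha$ of its roots to the $\alpha$ slots. By \eqref{count} there are $\kappa\,w!/(N-c)!$ completions. Hence the current line continues through any given slot of an unmet vertex with probability $1/w$. There are $w+1-\kappa-\beta$ such slots, so it stops with probability
\begin{equation}\label{hazard}
(\kappa+\beta-1)/w .
\end{equation}
Given that it stops, by symmetry it fills each of the $\alpha$ slots with probability $1/\kappa$, and otherwise ends at a new root.

Fix $T$ and consider the first $TM/b$ steps, until the number of vacant slots exceeds $(T+1)b$. Since $b\to\infty$, during this period $w\sim M$ and the unmet vertices have $M-o(M)$ slots. The met vertices contribute $O(b\max d_v)=o(b^2)$ to $\sum d_v(d_v-1)$. A step that does not stop the line reaches an unmet vertex $v$ with probability proportional to $d_v$, and adds $d_v-1$ vacant slots. This increment has conditional mean $(1+o(1))b^2/M$, and its conditional second moment is at most $\max d_v$ times its mean. The $m$ samples and the $m$ stops change the count by $o(b)$. By Doob's inequality, the vertices met in the first $\ell M/b$ steps therefore carry $b\ell+o(b)$ vacant slots, uniformly in $\ell\le T$, in probability. Each step along a line adds at most $\max d_v/w$ to the expected $\nu$-mass of the met vertices. So with high probability no sample is met before its own line starts.

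Thus \eqref{hazard} equals $(r+\ell+o(1))b/M$ when the explored length is $\ell$, and vacant slots are asymptotically spread according to length. The reduced forests converge to the following limit. The lines end when the explored length reaches the points $\ell_1<\ell_2<\cdots$ of a Poisson process of intensity $(r+\ell)\,\d\ell$. With $\ell_0=0$, the $i$-th line ends at a new root with probability $r/(r+\ell_{i-1})$, and otherwise at a uniform point of the earlier lines.

This limit depends only on $r$. To identify it, delete $N-1\sim r\sqrt n$ uniform edges from a uniform tree. The result is a uniform forest, to which the above applies with $b\sim\sqrt n$ by \eqref{mom}. It converges to $\f_r$ by (A) and Poisson approximation. \QED

\begin{lemma}\label{degrees}
In case {\rm(ii)}, let $a_n/n\to t>0$. The forest after $a_n$ steps is degree-uniform and satisfies {\rm(H)} with $\sigma_t$ in place of $\sigma$. For some $c>0$, with probability tending to $1$, at least $cn$ of its degrees are zero and at least $cn$ are positive.
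\end{lemma}

\proof The first assertion was explained above. There are $tn/2+o(n)$ deletions, each of a uniform slot among $n-o(n)$. So one given initial slot survives with probability tending to $\theta=\e^{-t/2}$, and two with probability tending to $\theta^2$. The number of survivors is therefore $(\theta+o(1))n$ in probability. Condition on it and on the initial degrees $d_v$. The survivors form a uniform subset of the initial slots, and the other $(1-\theta+o(1))n$ slots sit at independent uniform vertices. Write the degree of $v$ accordingly as $d'_v+d''_v$. The sums
$$\sum d'_v(d'_v-1),\qquad 2\sum d'_vd''_v,\qquad\sum d''_v(d''_v-1)$$
have means $\theta^2\sigma^2n$, $2\theta(1-\theta)n$ and $(1-\theta)^2n$, up to $o(n)$. Their variances are $O(n+\sum d_v^3)=o(n^2)$; for the first sum, use that the survivals of disjoint pairs of slots are negatively correlated. The means add up to $\sigma_t^2n+o(n)$. Also $d'_v\le d_v$, and $\max d''_v=o(\sqrt n)$ by \eqref{mom}. This gives (H).

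At least $(1-\theta+o(1))n$ vertices have $d'_v=0$, and a proportion $\e^{\theta-1}+o(1)$ of them have $d''_v=0$. Finally, the degrees have sum $n-o(n)$ and sum of squares $O(n)$, so a positive proportion of them are nonzero by Cauchy--Schwarz. \QED

\begin{lemma}\label{tails}
Let $c>0$ and $1/2<p\le1$. Consider a uniform forest on $[n]$ with $N$ trees and prescribed degrees, of which at least $cn$ are zero and at least $cn$ are positive. Its ranked masses satisfy, for all $I\ge1$,
$$\E\sum_{i>I}x_i^p\le C(c,p)\,\frac N{\sqrt n}\,I^{1/2-p}.$$
\end{lemma}

\proof We may assume $N\ge2$. Let $y\le n/2$, and let $B$ be a uniform subset of $[n]$ of size $y$. By \eqref{count}, the expected number of trees of size $y$ is
$$\frac{(N-1)n}{y(n-y)}\,\P\Big(\sum_{v\in B}d_v=y-1\Big).$$
Form $\lceil cn\rceil$ disjoint pairs, each with one zero and one positive degree, and let $H$ count the pairs with exactly one member in $B$. Then $\E H\ge cy$. Revealing $B$ one element at a time gives a martingale with bounded increments, so $\Var H=O(y)$ and $\P(H<cy/2)=O(1/y)$.

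Condition on which pairs are split and on the rest of $B$. The members of the split pairs that lie in $B$ are then selected by independent fair coins. Erd\H os's inequality \cite{Er} says that a sum of $H$ nonzero integers with independent fair signs has atoms of size $O(H^{-1/2})$. The expected number of trees of size $y$ is therefore $O(Ny^{-3/2})$. Since $x_i\le1/(I+1)$ for $i>I$, it remains to multiply by $(y/n)^p$ and sum over $y\le n/(I+1)$. \QED

\subsection{Convergence in one window}

We first construct $\Z_r$. Fix a horizon $S$ and ignore the cuts and offers made after it. The \emph{dependency set} of $U_1,\ldots,U_m$ is the smallest set of leaves that contains them and has the following property: if a joint lies on the ancestral line in $\f_r$ of a member, then all targets offered to that joint are members.

\begin{lemma}\label{finite}
The dependency set is almost surely finite.
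\end{lemma}

\proof Put $V_i=U_i$ for $i\le m$. Explore the lines of $V_1,V_2,\ldots$ in turn, naming the targets $V_{m+1},V_{m+2},\ldots$ as they are found. The targets have law $\mu$ and are independent of everything else. We may therefore generate this exploration from an i.i.d.\ sequence $(V_i)$ which is independent, given $\T$, of the joints and the offer times. Let $Q_j$ be the number of offers to joints on the lines of $V_1,\ldots,V_j$. The exploration ends at
\begin{equation}\label{J}
J=\min\{j\ge m:\ m+Q_j\le j\}.
\end{equation}
If $L_j$ is the length of the subtree spanned by $\rho,V_1,\ldots,V_j$, then $L_j^2/2$ has the Gamma$(j)$ law by (A). Hence
$$\E Q_j\le\frac S{2r}\Big(1+(r+S/2)\sqrt{2j}\Big),$$
and $\P(J>j)\le\P(Q_j>j-m)\to0$. \QED

The lines of the dependency set carry finitely many cuts and offers, at distinct times. To decide whether one of these offers is accepted, one follows the current line of its target, and this never leaves the union of these lines. So the rules determine the evolution there, consistently in $m$ and $S$. They give at each time a partition of the samples into trees.

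Cutting $\T$ at all the joints produces \emph{blocks} whose masses $(x_a)$ have the law of $\F_{r+S/2}$. Samples in the same block stay in the same tree up to time $S$. Thus each tree is a union of blocks, which defines its mass and hence $\Z_{r,s}$. Let $\hat x_a$ be the proportion of $U_1,\ldots,U_m$ in block $a$. However the blocks are grouped into trees, the ranked masses of the trees and their ranked sample frequencies differ in $\ell^1$ by at most $\|x-\hat x\|_1$, and
\begin{equation}\label{sample}
\E\|x-\hat x\|_1\le\E\sum_a x_a\min\big(2,(mx_a)^{-1/2}\big).
\end{equation}
The right-hand side tends to $0$ as $m\to\infty$. So $\Z_r$ is, in probability, a locally uniform limit of step functions. It is c\`adl\`ag in $\ell^1$ and has no fixed discontinuity at positive times.

\begin{proposition}\label{window}
Let $b_n/\sqrt n$ converge in $(0,\infty)$, and let $F_n\to\f_r$ at scale $b_n/n$. Run the regrafting chain from $F_n$, with deterministic tosses and numbers of trees such that $\sup_{k\le Sb_n}|N_k/b_n-r|\to0$ for every $S$. Then
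$$(\X_{\lfloor sb_n\rfloor})_{s\ge0}\ \Longrightarrow\ (\Z_{r,s})_{s\ge0}\qquad\hbox{in }D(\R_+,\ell^1).$$
Two conditionally independent runs from the same $F_n$ converge jointly to two conditionally independent copies of $\Z_r$ started from the same $\f_r$.
\end{proposition}

\proof We realize the chain from two independent i.i.d.\ sequences: \emph{cuts}, uniform in $[n]$, and \emph{offers}, uniform in $[n]^2$. A head step reads successive cuts until it finds a vertex that is not a root, and deletes the edge to its parent. A tail step reads successive offers until it finds a pair $(u,v)$ where $u$ is a root whose tree does not contain $v$, and creates that edge.

When there are $N$ trees, the number of items read is geometric with parameter $1-N/n$ at a head step and $(N-1)/n$ at a tail step, whatever the forest. These numbers are therefore independent. The assumption on $N_k$ forces $sb_n/2+o(b_n)$ of the first $sb_n$ tosses to be heads. Give the $i$-th cut the \emph{nominal time} $2i/b_n$, and the $i$-th offer the nominal time $2ri/n$. By Chebyshev's inequality and monotonicity, in probability and uniformly for bounded $s$,
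\begin{equation}\label{clock}
\hbox{an item with nominal time $s$ is read at step $(s+o(1))b_n$.}
\end{equation}

Fix $S$ and keep the items with nominal time at most $S$. Call joints the roots of $F_n$ and the vertices named by these cuts. Define the dependency set as before, with lines taken in $F_n$. The second coordinates of the offers are uniform and independent of everything else. So the exploration can again be generated from an independent sequence of uniform vertices $(V_i)$, and it ends at the index $J_n$ given by \eqref{J}.

Fix $j$. The forest spanned by $V_1,\ldots,V_j$ converges by assumption. A segment of length $\ell$ has $\ell n/b_n$ edges. Hence the positions and nominal times of the cuts on this forest converge, jointly with it, to a Poisson process of intensity $\frac12\d s\otimes\lambda$. With high probability no vertex of this forest is named twice, and no root, branch point or sample is named. Likewise, the nominal times of the offers to its finitely many joints converge to independent Poisson processes of rate $1/(2r)$. These data determine the event $\{J_n\le j\}$. So $\P(J_n>j)\to\P(J>j)$, which is small for large $j$ by Lemma \ref{finite}.

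Suppose that $J_n\le j$. As long as only the kept items have been read, the parent of a vertex on the lines of the dependency set is either its initial parent or a target offered to it. In both cases it lies on these lines. The successive partitions of $U_1,\ldots,U_m$ are thus determined by the arrangement of the joints, the assignment of targets, and the order in which the finitely many relevant items are read. They are determined by the same rule as in the continuum. The limiting nominal times are distinct, so by \eqref{clock} the reading order is with high probability the nominal order, and the jump times converge. Since $S$ is arbitrary, the partition process of $U_1,\ldots,U_m$ converges in the Skorokhod sense.

To pass to masses, let the blocks be the trees of $F_n$ after all the kept cuts are made. With high probability, every tree up to step $(S-1)b_n$ is a union of blocks. The $i$-th moment of the mass of the block of $U_1$ is the probability that $U_1,\ldots,U_{i+1}$ share a block, and it converges to its continuum value. The right-hand side of \eqref{sample} therefore converges to its continuum value as $n\to\infty$, and then to $0$ as $m\to\infty$. The masses are thus uniformly approximated by sample frequencies, and the convergence follows.

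For two runs, use independent cuts and offers, and generate the two explorations from disjoint subsequences of one sequence of samples. The argument is unchanged. \QED

The proposition applies with $b_n=\sqrt n$ to a uniform forest with $N\sim r\sqrt n$ trees and tosses that alternate between heads and tails. We call this the \emph{alternating chain}. A forest with $N$ trees has $n-N$ edges and $n(N-1)$ extensions by one edge. So both kinds of step send uniform forests to uniform forests, and each is the time reversal of the other \cite{Pi}. The alternating chain is therefore stationary at even times, and $\Z_r$ is stationary.

\subsection{Loss of memory}

Fix a continuous functional $G:D(\R_+,\ell^1)\to[-1,1]$.

\begin{proposition}\label{mixing}
As $K\to\infty$,
$$v(K):=\Var\,\E\big[G\big((\Z_{r,K+s})_{s\ge0}\big)\,\big|\,\f_r\big]\longrightarrow0 .$$
\end{proposition}

We prove this through the alternating chain. Let $F=F^0$ be a uniform forest with $N$ trees, and let $F^0\supset F^1\supset\cdots$ be obtained by successive uniform deletions. The reversed sequence evolves by regrafting steps. For a function $h$ put $h_i=\E[h(F)\mid F^i]$, a reverse martingale. The transition operator $P$ of a head followed by a tail is given by $Ph(F)=\E[h_1\mid F]$. It is self-adjoint with spectrum in $[0,1]$, and $\E(h_0-h_1)^2=\langle h,(1-P)h\rangle$.

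\begin{lemma}\label{poincare}
For every $h$ and $j\le n-N$,
$$\E(h_0-h_j)^2\le j\,(1+j/N)\,\langle h,(1-P)h\rangle .$$
\end{lemma}

\proof Put $\delta_i=\E(h_i-h_{i+1})^2$. Condition on $F^{i+2}$, which has $M=N+i+2$ trees, and write $\E'$ for the conditional expectation. Let $e,e'$ be the two edges added, in this order, to reach $F^i$. We write a possible edge as $(a,v)$, where $a$ is a tree, identified with its root, and $v\notin a$. There are $n(M-1)$ of them. Two such edges $(a,v)$ and $(a',v')$ are compatible unless $a=a'$, or $v\in a'$ and $v'\in a$. The pair $(e,e')$ is uniform among the $n^2(M-1)(M-2)$ compatible ordered pairs.

The variable $\phi=h_i-h_{i+2}$ is a symmetric function of $(e,e')$, and $\gamma(e)=\E'[\phi\mid e]=h_{i+1}-h_{i+2}$ is centred. Set $\Gamma_{aa'}=\sum_{v\in a'}\gamma(a,v)$. The sum of $\gamma(e)\gamma(e')$ over compatible pairs equals
$$-\sum_a\Big(\sum_{v\notin a}\gamma(a,v)\Big)^2-\sum_{a\ne a'}\Gamma_{aa'}\Gamma_{a'a}\ \le\ \frac n2\sum_e\gamma(e)^2 ,$$
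by Cauchy--Schwarz and $\sqrt{|a||a'|}\le n/2$. Hence $\E'[\gamma(e)\gamma(e')]\le\epsilon\,\E'\gamma(e)^2$ with $\epsilon=1/(2N+2i)$. By symmetry,
$$2\,\E'\gamma(e)^2=\E'\big[\phi\,(\gamma(e)+\gamma(e'))\big]\le\big(\E'\phi^2\big)^{1/2}\big(2(1+\epsilon)\,\E'\gamma(e)^2\big)^{1/2},$$
so $2\,\E'\gamma(e)^2\le(1+\epsilon)\E'\phi^2$. Averaging gives $2\delta_{i+1}\le(1+\epsilon)(\delta_i+\delta_{i+1})$, that is,
$$\delta_{i+1}\le\frac{2N+2i+1}{2N+2i-1}\,\delta_i .$$
Therefore $\delta_i\le(1+2i/(2N-1))\delta_0$, and we sum over $i<j$. \QED

Now let $N\sim r\sqrt n$, and let $g(F)$ be the expectation of $G((\X_{\lfloor s\sqrt n\rfloor})_{s\ge0})$ for the alternating chain started from $F$.

\begin{lemma}\label{noise}
We have $\lim_{L\to\infty}\limsup_{n\to\infty}\Var\,g_{\lfloor L\sqrt n\rfloor}=0$.
\end{lemma}

\proof Let $\Sigma_i(L)$ be the sum of the $i$-th powers of the terms of $\F_L$. Its moments are probabilities that certain paths between sampled leaves are uncut. By (A), as $L\to\infty$,
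$$\E\Sigma_2(L)=\int_0^\infty\e^{-Ly}y\e^{-y^2/2}\,\d y\sim L^{-2},\qquad\E\Sigma_3(L)\le3L^{-4},\qquad\E\Sigma_2(L)^2\le L^{-4}+10L^{-6}.$$
For the last bound, consider the three shapes on four leaves. In the shape that separates $\{1,2\}$ from $\{3,4\}$, the four pendant edges must be uncut, and integrating out the middle edge bounds the contribution by $L^{-4}$. In each of the other two, all five edges must be uncut, which contributes at most $5L^{-6}$. It follows that $L^2\Sigma_2(L)\to1$ and $L^3\Sigma_3(L)\to0$ in probability.

Suppose that the lemma fails. By (B) and a diagonal choice, we can find a subsequence and $L=L_n\to\infty$, with $L=o(\sqrt n)$, having the following properties. With $j=\lfloor L\sqrt n\rfloor$, the variance of $g_j$ stays away from $0$, and the masses $(x_a)$ of the trees of $F^j$ satisfy
\begin{equation}\label{lln}
L^2\sum x_a^2\to1,\qquad L^3\sum x_a^3\to0\qquad\hbox{in probability.}
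\end{equation}

Contract each tree of $F^j$ to a point. This turns $F$ into a forest $\bar F$ with $M=N+j$ vertices and $N$ trees. Given $F^j$, the forest $F$ is built by $j$ regrafting steps. So $\bar F$ is conditionally degree-uniform, with $j$ slots placed independently according to $(x_a)$. By \eqref{mom} and \eqref{lln}, its degrees satisfy $b\sim\sqrt n$ and $\max d_a=o(\sqrt n)$ in probability. Uniform samples in $F$ become samples with law $\nu=(x_a)$, and $\max x_a\to0$. Lemma \ref{static} shows that the conditional laws, given $F^j$, of the reduced forests of $\bar F$ at scale $b/M\sim1/L$ converge in probability to those of $\f_r$.

Without conditioning, $F\to\f_r$ at scale $n^{-1/2}$. A segment made of $\ell\sqrt n$ edges of $F$ corresponds to a hypergeometric number of edges of $\bar F$, with mean $(1+o(1))\ell L$ and variance at most its mean. Hence, with high probability, the reduced forests of $F$ and $\bar F$ have the same shape and rescaled edge lengths within $o(1)$ of each other. So the conditional laws of the reduced forests of $F$ given $F^j$ also converge in probability to those of $\f_r$.

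Along a further subsequence, realized on one probability space, this holds almost surely for all $m$. Proposition \ref{window}, applied to the conditional laws, then gives $g_j\to\E G(\Z_r)$ almost surely. This is a contradiction. \QED

\noindent{\bf Proof of Proposition \ref{mixing}:}\hskip10pt
Let $l=\lfloor K\sqrt n/2\rfloor$. The second moment of a conditional expectation is the mean product over two conditionally independent runs. So Proposition \ref{window} gives $\Var(P^lg)\to v(K)$. Put $h=P^{2l}g$. Since $x^{4l}(1-x)\le1/(4l)$ on $[0,1]$, we have $\langle h,(1-P)h\rangle\le1/(4l)$. Using $|g|,|h|\le1$ and Lemma \ref{poincare},
$$\Var(P^lg)=\Cov(g,h)=\Cov(g_j,h_j)+\E[g_0(h_0-h_j)]\le\sqrt{\Var g_j}+\sqrt{\frac{j(1+j/N)}{4l}}\,.$$
With $j=\lfloor L\sqrt n\rfloor$ this yields
$$v(K)\le\limsup_n\sqrt{\Var g_{\lfloor L\sqrt n\rfloor}}+\sqrt{\frac{L(1+L/r)}{2K}}\,.$$
Let $K\to\infty$, and then $L\to\infty$. \QED

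\subsection{Proof of Theorem \ref{T}}

We first take $p=1$, which covers all $p\ge1$.

\medskip\noindent\emph{The regrafting chain.}
Consider one window and drop the index $j$. Put $b_n=\sigma_t\sqrt n$ and $r=R_t/\sigma_t$. Fix $S,K>0$, and let $a_n=\lfloor k_n-(S+K)b_n\rfloor$. By Lemmas \ref{static} and \ref{degrees}, the forest at step $a_n$ converges to $\f_r$ at scale $b_n/n$. The tosses after step $a_n$ satisfy the assumption of Proposition \ref{window}. Let $\mathcal H_a$ be the history of the chain up to step $a$, and put
$$G_n=G\big((\X_{\lfloor k_n+(s-S)b_n\rfloor})_{s\ge0}\big).$$
The Markov property and Proposition \ref{window} for two runs give
$$\E\Big[\big(\E[G_n\mid\mathcal H_{a_n}]-\E G(\Z_r)\big)^2\Big]\longrightarrow v(K).$$
By Jensen's inequality and Proposition \ref{mixing}, it follows that
\begin{equation}\label{forget}
\E[G_n\mid\mathcal H_{a'_n}]\to\E G(\Z_r)\quad\hbox{in }L^2,\qquad\hbox{whenever }(k_n-a'_n)/\sqrt n\to\infty .
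\end{equation}
Take one such functional for each window, depending only on a bounded time interval. Products of these determine weak convergence. Apply \eqref{forget} to the windows $q,q-1,\ldots,1$ in turn, each time conditioning on the history up to the end of the preceding interval, and finally on $T_n$. The conditional expectation of the product given $T_n$ converges in probability to the product of the limits. Since the tosses are independent of $T_n$, this proves both assertions of (ii).

\medskip\noindent\emph{The restoring chain.}
Fix $m$, $S$ and $K$. The intervals $[k_{n,j}-(S+K)\sqrt n,\,k_{n,j}+S\sqrt n]$ are disjoint for large $n$. In each of them, drive the chain by two new independent sequences of uniform edges of $T_n$. A head step reads the first sequence until it finds a present edge, and a tail step reads the second until it finds a missing one. The proof of \eqref{clock} applies, with $b_n=\sqrt n$ and $r=R_{t_j}$.

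Consider the subtree spanned by $U_1,\ldots,U_m$, which converges by (A). As in Proposition \ref{window}, the deletions on it converge to a Poisson process of intensity $\frac12\d s\otimes\lambda$. Each missing edge is restored when the second sequence next names it, so the delays converge to independent exponential times of mean $2r$. This holds jointly for all the intervals, and the limits are independent given the subtree.

The edges already missing at the start of an interval form a uniform subset, of size $(r+o(1))\sqrt n$, of the edges of $T_n$. The probability that one of those on the subtree is not restored before step $k_{n,j}-S\sqrt n$ is thus $O(\e^{-K/2r})+o(1)$. The same bound holds in the continuum for a mark that is born before time $-S-K$ and lasts until time $-S$. Letting $K\to\infty$, we obtain joint convergence of the locations and periods of absence of all edges missing from the subtree in the $q$ windows. In particular the partition processes of the samples converge jointly in the Skorokhod sense.

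Finally apply \eqref{sample} in each window, as in Proposition \ref{window}. The blocks are now obtained by removing every edge that is missing at some time in $[-S,S]$, and their continuum masses have the law of $\F_{r+S}$. This proves (i).

\medskip\noindent\emph{The range $1/2<p<1$.}
Fix a window and $S$. Let $F^*$ be the forest at time $-S$ of this window, without those of its edges that are deleted at some time in $[-S,S]$. In case (ii) the removed edges form a uniform subset of random size, and this size is independent of the forest. In case (i), $F^*$ is $T_n$ minus such a subset. So $F^*$ is degree-uniform in both cases, with $O(\sqrt n)$ trees. With high probability its degrees satisfy the assumption of Lemma \ref{tails}. This follows from Lemma \ref{degrees} in case (ii), and from the multinomial law of the degrees of $T_n$ in case (i).

Let $(x^*_i)$ be the ranked masses of $F^*$. Every tree seen during $[-S,S]$ is a union of trees of $F^*$. Discard the trees that contain the $I$ largest trees of $F^*$, and use the subadditivity of $x\mapsto x^p$. This gives
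$$\sup_{|s|\le S}\ \sum_{i>I}\X_{\lfloor k_{n,j}+s\sqrt n\rfloor}(i)^p\le\sum_{i>I}(x_i^*)^p .$$
By Lemma \ref{tails}, the right-hand side tends to $0$ in probability as $n\to\infty$ and then $I\to\infty$. The tails of the limit processes are then also locally uniformly small, by Fatou's lemma. Truncation to the first $I$ coordinates is continuous from $\ell^1$ to $\ell^p$, so the convergence holds in $D(\R,\ell^p)$. \QED

\section{Two comments and an open question}

The range $p>1/2$ cannot be enlarged. By (B), the $i$-th largest term of $\F_r$ is almost surely of exact order $i^{-2}$, as observed in \cite{Be}. So the limits do not belong to $\ell^{1/2}$.

The processes $\Y_r$ and $\Z_r$ have the same one-dimensional law but are different. The second is mixing. Indeed, in the alternating chain the Markov property bounds the covariance of $G$, shifted by $2l$ steps, with any functional of the past that is bounded by $1$, by $\sqrt{\Var(P^lg)}$. In the limit this bound becomes $\sqrt{v(K)}$. On the other hand, the covariance of $\sum_i\Y_{r,0}(i)^2$ and $\sum_i\Y_{r,s}(i)^2$ tends, as $s\to\infty$, to the variance of
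$$\iint\e^{-r\lambda([a,b])}\mu(\d a)\mu(\d b),$$
because the marks on a subtree with four leaves are eventually all renewed. This variance is positive, since the variable has mean less than $1$ while the CRT has arbitrarily small diameter with positive probability.

The last assertion of Theorem \ref{T} covers all but a vanishing proportion of the initial trees with any given degree sequence satisfying (H). We have not been able to treat every deterministic initial tree. Degree-uniformity of $T_n$ is what lets us identify the forest at age $t$. In general one should not expect the degrees alone to determine the parameter $\sigma_t$, since the surviving initial edges retain finer information. It would be interesting to know whether (ii) holds for arbitrary $T_n$, with $\sigma_t$ read from the clusters of percolation of parameter $\e^{-t/2}$ on $T_n$, whenever these clusters are small enough.

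\end{document}
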